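# Monochromatic subgraphs of arbitrary graphs: normality, the fourth moment threshold, and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Mukherjee studied the number of monochromatic copies of a graph $H$ in a randomly colored convergent sequence of dense graphs. We remove all assumptions on the host graphs from their normal and chi-squared limit theorems. We give an explicit necessary and sufficient condition for asymptotic normality with any number $c_n\ge3$ of colors. We show that the fourth moment theorem holds exactly when $c\ge5$ or $H$ is a star, with a Berry–Esseen bound uniform in $c\ge5$. For every fixed $c\ge2$ we determine the form of all limit laws.

## 1. Introduction

Let $H$ be a connected graph on $r\ge2$ vertices. Give the vertices of a graph $G$ independent uniform colors $X_v$ from a set of size $c\ge2$, and let $T$ count the monochromatic copies of $H$. Put
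$$\sigma^2=\operatorname{Var}T>0,\qquad Z=(T-\mathbb ET)/\sigma,\qquad \kappa_3=\mathbb EZ^3,\qquad\kappa_4=\mathbb EZ^4-3.$$
Let $d(Z)$ be the sum of the Kolmogorov and Wasserstein distances from $Z$ to $N(0,1)$.

### Previous results

Bhattacharya and Mukherjee [BM] assume that $G_n$ converges to a graphon $W$ with $t(H,W)>0$. They obtain combinations of Poisson variables when $\mathbb ET$ is bounded. When $c\to\infty$ they obtain a normal approximation with Wasserstein error $O((\mathbb ET)^{-1/2}+c^{-1/2})$. For fixed $c$ they obtain weighted sums of chi-squared variables. (In general this last limit also needs a Gaussian summand; see [BDMM, §2].)

For arbitrary host graphs, the best results are as follows.

* **Edges.** Normality is characterized in [BDM], with rates in [F, BFY]. All limit laws for $c=2$ are described in [BDMM]. Biased two-colorings are treated in [A+].
* **Triangles.** Bhattacharya, Fang and Yan [BFY] show that $\kappa_4\to0$ characterizes normality for fixed $c\ge5$, but not for $c\le4$.
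* **General $H$.** Das, Himwich and Mani [DHM] prove this characterization for fixed $c\ge30$, with Kolmogorov bound $C(r,c)\kappa_4^{1/20}$. They ask for the optimal threshold for each $H$, and for a treatment of $c\to\infty$.
* **Two colors.** Mani and Mikulincer [MM] show that $\kappa_4\to0$ suffices if there is no *influential pair*, that is, no pair of vertices lying in $\Omega(\sigma)$ copies of $H$. They conjecture that an influential pair prevents normality, and prove this for triangles with boundedly many influential vertices. They also ask whether normality persists when $c$ is increased.

Poisson convergence for arbitrary graphs is studied in [BMM], and we do not treat it here.

### New results

We work with any weights $w_e\ge0$, not all zero, on the $r$-subsets of a finite set $V$. Set
$$T=\sum_e w_e\mathbf 1\{e\text{ is monochromatic}\}.$$
For subgraph counts, $w_e$ is the number of copies of $H$ with vertex set $e$.

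Throughout, $r$ is fixed, $S$ ranges over vertex sets with $2\le|S|\le r$, and $P$ ranges over pairs. Constants in $\lesssim$ and $\asymp$ depend only on $r$ unless indicated. Define
$$D_S=\sum_{e\supseteq S}w_e,\qquad \mu_S=c^{|S|-r}D_S,\qquad g_S=\mu_S/\sigma .$$
Thus $\mu_S$ is the expected monochromatic weight through $S$, given that $S$ is monochromatic. Put
$$\Lambda(\varepsilon)=\sum_{S:\,g_S>\varepsilon}c^{1-|S|}g_S^2,\qquad 
\Theta=c^{-2}\sum_{u,v,x,y\text{ distinct}}g_{uv}g_{vx}g_{xy}g_{yu}.$$

**Theorem 1 (normality).** For any sequence of weights and any $c_n\ge3$, we have $Z_n\Rightarrow N(0,1)$ if and only if
$$\text{(L)}\quad\Lambda_n(\varepsilon)\to0\ \text{ for all }\varepsilon>0,\qquad\text{and}\qquad\text{(C)}\quad\Theta_n/c_n\to0.$$
These conditions are sufficient for all $c_n\ge2$. In particular:

(a) If $c_n\to\infty$, normality is equivalent to (L) alone.

(b) If $c\ge3$ is fixed, normality is equivalent to
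$$\max_PD_P^2=o\Big(\sum_PD_P^2\Big)\quad\text{and}\quad\sum_{u,v,x,y\text{ distinct}}D_{uv}D_{vx}D_{xy}D_{yu}=o\Big(\Big(\sum_PD_P^2\Big)^2\Big).\tag{1}$$

Condition (1) does not involve $c$. So normality for one fixed $c\ge3$ implies normality for every fixed $c\ge2$. This answers the monotonicity question of [MM] whenever the initial number of colors is at least three.

**Theorem 2 (fourth moments).**

(a) For all $c\ge5$, we have $\kappa_4>0$ and $d(Z)\lesssim\kappa_4^{1/2}+(\kappa_4/c)^{1/4}$.

(b) For $c\in\{3,4\}$, we have $\kappa_3>0$ and $d(Z)\lesssim|\kappa_4|^{1/2}+\kappa_3^{1/3}$.

(c) Fix $H$ and $c$. The implication "if $\kappa_4\to0$ then $Z_n\Rightarrow N(0,1)$" holds for all graph sequences with $\sigma_n\to\infty$ if and only if $c\ge5$ or $H$ is a star $K_{1,r-1}$.

Part (a) contains the rate of [BM], now also in Kolmogorov distance (see §6).

For the last theorem, let $\mathcal E$ be the $(c-1)$-dimensional space of real mean-zero functions on the colors, with $\langle x,y\rangle=c^{-1}\sum_ax(a)y(a)$. Define $Y_v\in\mathcal E$ and $\varphi_S$ by
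$$Y_v(a)=c\mathbf 1\{X_v=a\}-1,\qquad\varphi_S=c^{-1}\sum_a\prod_{v\in S}Y_v(a).$$

**Theorem 3 (limit laws).** Fix $c\ge2$. Every sequence of weights has a subsequence along which $Z_n$ converges, in law and in all moments, to
$$\mathcal L=\sum_{S\subset\mathbb N}a_S\varphi_S+\sum_{i\ge1}\langle Y_i,\mathbf G_i\rangle+\frac12\sum_j\lambda_j\big(|\mathbf N_j|^2-(c-1)\big)+\tau N_0.\tag{2}$$
Here $a_S\ge0$ and the series converge in $L^2$. The vectors $\mathbf G_i,\mathbf N_j\in\mathcal E$ are centered and jointly Gaussian. The $\mathbf N_j$ are independent and standard, and
$$\operatorname{Cov}(\mathbf G_i,\mathbf G_{i'})=\beta_{ii'}\mathrm{Id},\qquad \operatorname{Cov}(\mathbf G_i,\mathbf N_j)=b_{ij}\mathrm{Id}.$$
The colors $(X_i)_{i\ge1}$, this Gaussian family, and $N_0\sim N(0,1)$ are independent. The parameters are given by (11) below.

If $\max_v\sum_{u\ne v}D_{uv}^2=o(\sigma^2)$, the first two sums vanish. The $\lambda_j$ are then the nonzero limiting eigenvalues of the matrix $(c^{1-r}D_{uv}/\sigma)$ with zero diagonal.

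Thus no Gaussian chaos of order three or more occurs, whatever $H$ and $G_n$ are.

**Corollary 4.** Let $c=2$. Suppose that, for some fixed $k$, the $k$-th largest $D_P$ is $o(\sigma)$. Then (1) is necessary and sufficient for normality.

This extends the triangle result of [MM] to all $H$. We do not settle their conjecture for $c=2$ with unboundedly many influential pairs.

## 2. A nonnegative Fourier expansion

Identify the colors with $\mathbb Z_c$. For $\xi\in\mathbb Z_c^V$ let $\chi_\xi=\exp(2\pi i\,\xi\cdot X/c)$. Let $\Xi_S$ be the set of $\xi$ with support exactly $S$ and coordinate sum zero. Write $m_{|S|}=|\Xi_S|\le c^{|S|-1}$. Note that a nonzero vector with coordinate sum zero has at least two nonzero coordinates.

Orthogonality of characters gives $\varphi_S=\sum_{\xi\in\Xi_S}\chi_\xi$ and
$$\mathbf 1\{e\text{ is monochromatic}\}=c^{1-|e|}\Big(1+\sum_{S\subseteq e}\varphi_S\Big).\tag{3}$$
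Hence
$$Z=\sum_Sf_S\varphi_S=\sum_\xi f(\xi)\chi_\xi,\qquad f_S=c^{1-|S|}g_S=c^{1-r}D_S/\sigma,$$
where $f(\xi)=f_S$ on $\Xi_S$, and $f$ vanishes elsewhere.

All these coefficients are nonnegative. Consequently, the expectation of a product of centered counts is nonnegative, and is nondecreasing in the weights of each factor. We call this fact *positivity*.

For $|A|\ge2$, counting the sets between $A$ and $e$ gives
$$\sum_{S\supseteq A}f_S\le2^rf_A,\qquad\text{equivalently}\qquad\sum_{S\supseteq A}c^{|A|-|S|}g_S\le2^rg_A.\tag{4}$$

We also have
$$\sum_Sc^{1-|S|}\mu_S^p\lesssim\mathbb E(T-\mathbb ET)^p\qquad(p=2,\ c\ge2;\ \text{ or }\ p=3,\ c\ge3).\tag{5}$$
To prove this, note that the right side is at least $\sum_S(c^{1-|S|}\mu_S)^p\,\mathbb E\varphi_S^p$.

* Suppose $c\ge6r$. Choose $p-1$ independent uniform vectors in $\mathbb Z_c^S$ with coordinate sum zero. They and their sum all have full support with probability at least $1-3r/c$. So $\mathbb E\varphi_S^p\ge\frac12c^{(p-1)(|S|-1)}$, which gives (5).
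* Suppose $c<6r$. Keep only the pairs. We have $\mathbb E\varphi_P^2=c-1$ and $\mathbb E\varphi_P^3=(c-1)(c-2)$, and $\sum_SD_S^p\lesssim\sum_PD_P^p$ by (4).

In particular,
$$\Lambda(0)\asymp1,\qquad\Theta\le c^{-2}\Big(\sum_{u\ne v}g_{uv}^2\Big)^2\lesssim1.$$

A *quadruple* is a tuple $(\xi_1,\xi_2,\xi_3,\xi_4)$ with sum zero. Its *weight* is $\prod_i f(\xi_i)$. It is *paired* if $\xi_1+\xi_j=0$ for some $j\in\{2,3,4\}$. Let $Q$ be the total weight of unpaired quadruples, and let $R=\sum_\xi f(\xi)^4$.

The total weight of all quadruples is $\mathbb EZ^4$. Each of the three pairings has total weight $1$, and any two overlap in weight $R$. Therefore
$$\kappa_4\le Q\le\kappa_4+3R,\qquad R\le\max_Sf_S^2.\tag{6}$$

Finally, put $\pi_S=m_{|S|}f_S^2$ and $I_A=\sum_{S\supseteq A}\pi_S$. Then $\sum_S\pi_S=1$ and $\sum_vI_v\le r$. By Cauchy–Schwarz,
$$\rho:=\sum_S\pi_S\min_{v\in S}I_v\le\sum_{\{u,v\}}I_{uv}\sqrt{I_uI_v}\le r\Big(\sum_PI_P^2\Big)^{1/2}.\tag{7}$$

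We write $\mathbb E_v$ for averaging over $X_v$, and $\nabla_v=\mathrm{Id}-\mathbb E_v$.

## 3. A Berry–Esseen bound

**Proposition 5.** For every $c\ge2$, $\ d(Z)\lesssim(Q+\rho)^{1/2}$.

We assign each Fourier term to its least influential vertex, in the spirit of [F, BFY]. For the Kolmogorov distance we use the monotonicity argument of Shao and Zhang [SZ].

*Proof.* Let $o(\xi)$ minimize $I_v$ over $v\in\operatorname{supp}\xi$, with ties broken by a fixed order. Put $Z_v=\sum_{o(\xi)=v}f(\xi)\chi_\xi$. Then $Z_v$ is real, $\mathbb E_vZ_v=0$, and $Z=\sum_vZ_v$.

Let $y$ be an independent uniform element of $\mathbb Z_c$, and let $\mathbf e_v$ be the $v$-th unit vector. Define
$$\Delta_vF=F(X)-F(X+y\mathbf e_v),\qquad A_v=\Delta_vZ_v,\qquad B_v=\Delta_vZ,\qquad\Gamma=\tfrac12\sum_v\mathbb E[A_vB_v\mid X].$$
The pair $(X,X+y\mathbf e_v)$ is exchangeable, so $\mathbb E[Z_v\psi(Z)]=\frac12\mathbb E[A_v\Delta_v\psi(Z)]$. For absolutely continuous $\psi$, this gives
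$$\mathbb E[Z\psi(Z)]=\mathbb E[\Gamma\psi'(Z)]+\mathcal R(\psi'),$$
where
$$\mathcal R(h)=\tfrac12\sum_v\mathbb E\Big[A_v\int_{-B_v}^0\big(h(Z+s)-h(Z)\big)\,ds\Big].$$

We use the standard properties of solutions of Stein's equation [CGS, Lemmas 2.3–2.4]. For both distances, $|\psi'|\le1$. For the Wasserstein distance, $\psi'$ is $2$-Lipschitz. For the Kolmogorov distance, $\psi'$ is a difference of two nondecreasing functions bounded by $1$ in absolute value. It suffices to bound $\mathbb E|\Gamma-1|$ and $\mathcal R(\psi')$ for such $\psi$.

*The term $\Gamma$.* Expanding in characters,
$$\Gamma=\sum_{\xi,\xi'}\gamma(\xi,\xi')f(\xi)f(\xi')\chi_{\xi+\xi'},$$
where, with $v=o(\xi)$,
$$\gamma(\xi,\xi')=\tfrac12\big(\mathbf 1\{\xi'_v\ne0\}+\mathbf 1\{\xi'_v=-\xi_v\}\big).$$
Thus $\mathbb E\Gamma=1$. Moreover, $\operatorname{Var}\Gamma$ is at most the weight of the quadruples with $\xi_1+\xi_2\ne0$ and $o(\xi_1)\in\operatorname{supp}\xi_2$. Each of the two possible pairings contributes at most $\rho$. Hence $\operatorname{Var}\Gamma\le Q+2\rho$.

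*Wasserstein remainder.* Let $J$ be the weight of the quadruples in which $o(\xi_1)$ belongs to all four supports. Each pairing again contributes at most $\rho$, so $J\le Q+3\rho$.

Given $y$, the Fourier coefficients of $A_v$ and $B_v$ have modulus at most $2f(\xi)$. They are supported on $\{o(\xi)=v\}$ and $\{\xi_v\ne0\}$ respectively. Therefore $\sum_v\mathbb EA_v^2B_v^2\le16J$. Also $\sum_v\mathbb EB_v^2\le2r$. By Cauchy–Schwarz,
$$|\mathcal R(\psi')|\le\tfrac12\sum_v\mathbb E|A_v|B_v^2\lesssim J^{1/2}.$$

*Kolmogorov remainder.* Let $h$ be nondecreasing with $|h|\le1$, and put $U_v=\mathbb E[|A_v|B_v\mid X]$. Exchanging $X$ and $X+y\mathbf e_v$ changes the sign of $|A_v|B_v$. Hence $\mathbb E_vU_v=0$, and
$$|\mathcal R(h)|\le\tfrac12\sum_v\mathbb E\big[|A_v|B_v\,\Delta_vh(Z)\big]=\mathbb E\Big[h(Z)\sum_vU_v\Big]\le\Big\|\sum_vU_v\Big\|_2.$$
The $\nabla_v$ are commuting orthogonal projections and $\nabla_vU_v=U_v$. So
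$$\Big\|\sum_vU_v\Big\|_2^2=\sum_{u,v}\mathbb E[(\nabla_vU_u)(\nabla_uU_v)]\le\sum_{u,v}\|\nabla_uU_v\|_2^2.$$
Define $\Delta'_u$ using a fresh uniform shift $y'$, and put $A_{v,u}=A_v-\Delta'_uA_v$. By Jensen's inequality,
$$\|\nabla_uU_v\|_2^2=\tfrac12\mathbb E(\Delta_u'U_v)^2\le\mathbb E[(\Delta'_uA_v)^2B_v^2]+\mathbb E[A_{v,u}^2(\Delta'_uB_v)^2].$$
Expand the right side in characters, given $y$ and $y'$. Only quadruples counted by $J$ occur, and their multipliers are bounded. Each determines $v=o(\xi_1)$. It occurs for at most $r$ values of $u$, because $\Delta_u'$ annihilates $\chi_\xi$ when $\xi_u=0$. The sum over $u,v$ is therefore $O(J)$. ∎

## 4. Two estimates for bounded $g_S$

**Lemma 6.** Suppose $g_S\le\eta\le1$ for all $S$. Then $\rho\lesssim\eta$ and
$$Q\lesssim\eta+\min\{c^{-1/2},\,C(r,c)\Theta^{1/2}\}.$$

*Proof.* By (4), $I_P\le\eta\sum_{S\supseteq P}c^{1-|S|}g_S\lesssim\eta^2$. Since $\sum_PI_P\lesssim1$, (7) gives $\rho\lesssim\eta$.

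The supports $S_1,\dots,S_4$ of an unpaired quadruple of positive weight have two properties.

1. Every vertex of their union lies in at least two of them.
2. For every splitting into two pairs, $|(S_i\cup S_j)\cap(S_k\cup S_l)|\ge2$. Indeed, this set contains the support of $\xi_i+\xi_j\ne0$.

In particular the four sets form a connected family. They are all monochromatic with probability $c^{1-|\bigcup S_i|}$. By (3), at most $c^{\sum_i(|S_i|-1)+1-|\bigcup S_i|}$ quadruples have these supports. Thus, summing over families satisfying 1 and 2,
$$Q\le c\sum c^{-|\bigcup S_i|}\prod_{i=1}^4g_{S_i}.\tag{8}$$
This inequality does not use the bound on $g_S$.

Give each vertex mass $1/c$. Regard $g$ as a symmetric function of tuples that vanishes when entries repeat. By (5), for each tuple length at least two,
$$\int g^2\lesssim1/c.$$
By (4), $\int g(x,z)\,dz\lesssim g(x)$ for tuples $x,z$, whenever $x$ has length at least two.

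There are boundedly many intersection patterns $(S_1,\dots,S_4)$. It suffices to bound $c\mathcal I$ for each pattern, where $\mathcal I$ is the integral of $\prod_i g(x_{S_i})$ over injective labelings $x$.

**Case 1: two sets, say $S_1$ and $S_2$, share at least two vertices.**

Let $U=(S_1\cup S_2)\cap(S_3\cup S_4)$ and $L=(S_1\cup S_2)\setminus U$. Property 1 gives $L\subseteq S_1\cap S_2$. So we may write
$$U=M\sqcup A\sqcup B,\qquad S_1=L\sqcup M\sqcup A,\qquad S_2=L\sqcup M\sqcup B.$$
For injective $x_U$ define
$$h(x_U)=\int g(x_L,x_M,x_A)\,g(x_L,x_M,x_B)\,dx_L,$$
and put $h=0$ otherwise. Define $h'$ in the same way from $S_3,S_4$. Then $\mathcal I\le\|h\|_2\|h'\|_2$.

For $i=1,2$, let $G_i(x_M)$ be the integral of $g(x_{S_i})^2$ over the variables outside $M$. Cauchy–Schwarz gives
$$c\|h\|_2^2\le c\int G_1G_2\lesssim\sup G_2.$$
If $M=\emptyset$, this is $O(1/c)$. If $|M|=1$, it is $O(1)$, since points have mass $1/c$. If $|M|\ge2$, it is $O(1)$, since $G_2\lesssim\eta\, g(x_M)$. This argument did not use $|S_1\cap S_2|\ge2$, so it also gives $c\|h'\|_2^2\lesssim1$.

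Suppose $|M\cup A|\ge2$. For fixed $x_M$, consider $g(x_L,x_M,x_A)$ as a kernel in $(x_A,x_L)$. Its row and column integrals are $O(\eta)$, because $|M\cup A|\ge2$ and $|L\cup M|\ge2$. By Schur's test its operator norm is $O(\eta)$. Hence $c\|h\|_2^2\lesssim\eta^2$ and $c\mathcal I\lesssim\eta$. The same holds if $|M\cup B|\ge2$.

Otherwise, $|U|\ge2$ forces $M=\emptyset$, $|A|=|B|=1$ and $|L|\ge2$. We already know that $c\|h\|_2^2\lesssim1/c$. Also, up to constants depending on $r$ and $c$, $\|h\|_2^2$ is at most
$$\sum_{u\ne v}\sum_{E,E'}g_{E\cup u}\,g_{E\cup v}\,g_{E'\cup u}\,g_{E'\cup v},$$
where $E,E'$ are $|L|$-sets avoiding $u,v$. In each term we can choose distinct $x\in E$ and $y\in E'$. By (4), $\sum_{E\ni x}g_{E\cup u}g_{E\cup v}\lesssim_cg_{xu}g_{xv}$, and likewise for $y$. So $c\|h\|_2^2\lesssim_c\Theta$, which finishes this case.

**Case 2: any two sets share at most one vertex.**

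If all four sets are pairs, they form a four-cycle by property 1. Then $c\mathcal I=\Theta/c$, which is within the claimed bound because $\Theta\lesssim1$.

Otherwise, say $|S_4|\ge3$. Property 1 forces $S_4=\{y_1,y_2,y_3\}$ with $S_i\cap S_4=\{y_i\}$. The set $S_1$ has another vertex $z$, which lies in $S_2$ or $S_3$, say in $S_2$.

Bound the factor for $S_3$ by $\eta$. Every vertex still occurs in $S_1$, $S_2$ or $S_4$, and all except $z,y_1,y_2$ occur in exactly one of them. Integrating those out gives
$$c\mathcal I\lesssim c\eta\int g(z,y_1)g(z,y_2)g(y_1,y_2)\le c\eta\Big(\int g(u,v)^2\Big)^{3/2}\lesssim\eta.\qquad∎$$

**Lemma 7.** Let $p$ be even, $s\ge\sigma$, and $\mu_S\le ts$ for all $S$. Then $\mathbb E(T-\mathbb ET)^p\le C(p,r,t)s^p$, uniformly in $c$. In particular, for fixed $c$, each moment of $Z$ is bounded uniformly over all weights.

The proof is a tensorization argument of the kind used for global hypercontractivity [KLLM].

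*Proof.* For vectors in a Euclidean space and $0<\theta\le1$, Taylor's formula gives
$$|a+\theta y|^p\le|a|^p+p\theta|a|^{p-2}\langle a,y\rangle+C_p\theta^2(|a|^{p-2}|y|^2+|y|^p).$$
Fix $\theta$ with $C_p\theta^2\le1$. For a centered random vector $Y$ we obtain
$$\mathbb E|a+\theta Y|^p\le(\mathbb E|a+Y|^2)^{p/2}+\mathbb E|Y|^p.$$
Write $\nabla_A=\prod_{v\in A}\nabla_v$. For Euclidean-valued $F$, induction on $|V|$ yields
$$\mathbb E\Big|\prod_v(\mathbb E_v+\theta\nabla_v)F\Big|^p\le\sum_{A\subseteq V}\mathbb E\Big[\big(\mathbb E[|\nabla_AF|^2\mid X_A]\big)^{p/2}\Big].$$
For the induction step, apply the one-variable inequality in a coordinate $v$. In the first resulting term, regard $F$ as an $L^2(X_v)$-valued function of the other coordinates. In the second, apply the induction hypothesis to $\nabla_vF$ with $X_v$ fixed.

In this proof only, normalize $f_S,g_S,\pi_S$ by $s$ in place of $\sigma$. Take $F=\sum_S\theta^{-|S|}f_S\varphi_S$. The $\varphi_S$ with $S\supseteq A$ are orthogonal given $X_A$. Hence
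$$s^{-p}\,\mathbb E(T-\mathbb ET)^p\le\theta^{-rp}\sum_A\mathbb EV_A^{p/2},\qquad V_A=\sum_{S\supseteq A}f_S^2\,\mathbb E[\varphi_S^2\mid X_A].$$
Since $\sum_A\mathbb EV_A\le2^r$, it suffices to bound $V_A$ pointwise.

In $\mathbb E[\varphi_S^2\mid X_A]$, only pairs $\xi,\xi'$ with $\xi+\xi'$ supported in $A$ survive. If $|A|\le1$, this forces $\xi'=-\xi$, so $V_A\le1$. If $|A|\ge2$, there are at most $c^{|S|-1}c^{|A|-1}$ such pairs. Then (4) gives
$$V_A\le\sum_{S\supseteq A}c^{|A|-|S|}g_S^2\le2^rt^2.$$
The last assertion of the lemma follows because (5) gives $\mu_S\lesssim_c\sigma$. ∎

## 5. Proof of Theorem 1

We truncate by local counts, as is done for subgraph sampling in [BDaM]. Given $t>0$, call $S$ *heavy* if $g_S>t$. Write $T=T^-+T^+$, where $T^+$ retains exactly the $r$-sets $e$ that contain a heavy set. Correspondingly, write $Z=Z^-+Z^+$ and $g_S=g_S^-+g_S^+$, always normalizing by the original $\sigma$. Then $g_S^-\le t$ for all $S$.

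We claim that
$$\|Z^+\|_2^2\asymp\sum_Sc^{1-|S|}(g_S^+)^2\asymp\Lambda(t).\tag{9}$$
The first relation follows from (5) and $m_k\le c^{k-1}$. In the middle sum, heavy sets contribute exactly $\Lambda(t)$. The other sets contribute at most
$$t\sum_Sc^{1-|S|}g_S^+\le\frac{2^rt\,c^{1-r}}{\sigma}\sum_{A\text{ heavy}}D_A=2^rt\sum_{A\text{ heavy}}c^{1-|A|}g_A\le2^r\Lambda(t).$$
This proves (9).

By passing to subsequences, we may assume that $c_n$ is constant or tends to infinity.

**Sufficiency.** Fix $t\le1/2$. By (L) and (9), $\|Z^+\|_2\to0$, so $\operatorname{Var}T^-\sim\sigma^2$. For large $n$, Lemma 6 applies to $T^-$ with $\eta=2t$. The value of $\Theta$ for $T^-$ is at most $(1+o(1))\Theta_n$. By (C), the minimum in Lemma 6 tends to zero. Proposition 5 now shows that the Wasserstein distance from $Z_n$ to $N(0,1)$ has upper limit $O(\sqrt t)$. Let $t\to0$.

**Necessity of (L).** Assume $Z_n\Rightarrow N(0,1)$ and $c_n\ge3$. Since $\mathbb EZ_n^2=1$, the variables $Z_n^2$ are uniformly integrable.

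*Step 1: the heavy part is small for large $t$.* Let $\Omega_t$ be the event that some heavy set is monochromatic. Then
$$\mathbb P(\Omega_t)\le\sum_{S\text{ heavy}}c^{1-|S|}\le\Lambda(0)/t^2\lesssim t^{-2}.$$
The variable $T^+$ vanishes off $\Omega_t$, so $(\mathbb ET^+)^2\le\mathbb P(\Omega_t)\,\mathbb E(T^+)^2$. For large $t$, positivity therefore gives
$$\mathbb E(T^+)^2\le2\operatorname{Var}T^+\le2\operatorname{Cov}(T,T^+)\le2\sigma\,\mathbb E[Z^2;\Omega_t]^{1/2}\,\|T^+\|_2.$$
By uniform integrability,
$$\sup_n\|Z_n^+\|_2\le2\sup_n\mathbb E[Z_n^2;\Omega_t]^{1/2}\longrightarrow0\qquad(t\to\infty).\tag{10}$$

*Step 2: the remaining part has vanishing third moment.* Write $Z_n^{(t)}$ for $Z_n^-$ at an integer level $t$. Every subsequence has a further subsequence along which
$$(Z_n,Z_n^{(1)},Z_n^{(2)},\dots)\Rightarrow(N,L_1,L_2,\dots),$$
with $N$ standard normal. By Lemma 7, each $L_t$ has all moments, and the mixed moments of the $Z_n^{(t)}$ converge. By (10) and Fatou's lemma, $L_t\to N$ in $L^2$.

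By positivity, $\mathbb E[L_iL_jL_k]$ is nondecreasing in each index. Hence
$$0\le\mathbb EL_t^3\le\lim_{i\to\infty}\lim_{j\to\infty}\lim_{k\to\infty}\mathbb E[L_iL_jL_k]=\mathbb EN^3=0.$$
Each successive limit needs only $L^2$ convergence, because the product of the other two factors is in $L^2$. Thus $\mathbb E(Z_n^{(t)})^3\to0$ for each $t$.

*Step 3.* If $g_S>\varepsilon$, then $g_S^2\le4(g_S^+)^2+8(g_S^-)^3/\varepsilon$, since one of $g_S^\pm$ is at least $g_S/2$. Apply (5) to $T^+$ with $p=2$ and to $T^-$ with $p=3$. This gives
$$\Lambda_n(\varepsilon)\lesssim\|Z_n^+\|_2^2+\varepsilon^{-1}\mathbb E(Z_n^{(t)})^3.$$
Let $n\to\infty$ and then $t\to\infty$ to obtain (L).

**Necessity of (C).** If $c_n\to\infty$, (C) is automatic because $\Theta\lesssim1$. This also proves (a).

For fixed $c\ge2$, (L) is equivalent to $\max_Sg_S\to0$. Suppose that normality and (L) hold. Lemma 7 gives $\kappa_4\to0$, and then (6) gives $Q\to0$. The quadruples
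$$(\mathbf e_u-\mathbf e_v,\ \mathbf e_v-\mathbf e_x,\ \mathbf e_x-\mathbf e_y,\ \mathbf e_y-\mathbf e_u),\qquad u,v,x,y\text{ distinct},$$
are distinct and unpaired. So $\Theta\le c^2Q\to0$.

Finally, $D_S\le D_P$ for $P\subseteq S$, and $\sigma^2\asymp_c\sum_PD_P^2$. Hence, for fixed $c$, (L) and (C) together are equivalent to (1). ∎

## 6. Proof of Theorem 2

**(a)** Let $Q'$ be the weight of unpaired quadruples whose supports are not all equal. Let $Q''=\sum_Sf_S^4\,\mathbb E\varphi_S^4$. A quadruple whose supports are not all equal satisfies at most one pairing. Therefore
$$\kappa_4=Q'+Q''-3\sum_S\pi_S^2,\qquad Q\le Q'+Q''.$$

Let $|S|=k$. Choosing the first $k-1$ coordinates nonzero and with nonzero partial sums shows that $m_k\ge(c-1)(c-2)^{k-2}$. Also $\varphi_S=m_k$ when $S$ is monochromatic. Since $(c-2)^2\ge c$,
$$\mathbb E\varphi_S^4\ge c^{1-k}m_k^4\ge\frac{(c-1)^2}{c}\,m_k^2.$$
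It follows that
$$\sum_S\pi_S^2\le\frac{c}{(c-1)^2}Q''\le\frac5{16}Q''.$$
Hence $\kappa_4\ge Q'+Q''/16>0$, and $Q\le16\kappa_4$.

Next let $S\ne S'$ both contain the distinct vertices $u,v$. For $a\ne0$ put $\zeta=a(\mathbf e_u-\mathbf e_v)$. Each coordinate of a uniform element of $\Xi_S$ is uniform on the nonzero residues. Indeed, the completions of a given nonzero value correspond to walks of length $|S|-1$ between two distinct vertices of $K_c$.

So $\zeta-\xi\in\Xi_S$ for a fraction at least $1-2/(c-1)\ge1/2$ of all $\xi\in\Xi_S$. The same holds for $-\zeta$ and $S'$. The resulting quadruples $(\xi,\zeta-\xi,\xi',-\zeta-\xi')$ are unpaired. Summed over $a$, their weight is at least $(c-1)\pi_S\pi_{S'}/4$. Consequently,
$$\sum_PI_P^2\lesssim\sum_{|S\cap S'|\ge2}\pi_S\pi_{S'}\lesssim\frac{Q'+Q''}{c}\lesssim\frac{\kappa_4}{c}.$$
Now apply (7) and Proposition 5.

**(b)** By (5), $\sum_Sg_S^3\lesssim\kappa_3$. Hence $R\lesssim\sum_Sg_S^4\lesssim\kappa_3^{4/3}$. By (4), $I_P\lesssim g_P^2$, so (7) gives $\rho\lesssim\kappa_3^{2/3}$. The claim follows from (6), Proposition 5 and the trivial bound $d(Z)\le3$.

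**(c)** Part (a) covers $c\ge5$. In the rest of this proof, constants may depend on $c$.

*Stars.* Let $H=K_{1,k}$, and let $\Delta\ge k$ be the maximum degree of $G$. Every pair has $D_P\lesssim\Delta^{k-1}$. The edges at a vertex of degree $\Delta$ give
$$\sigma^2\gtrsim\Delta\binom{\Delta-1}{k-1}^2\gtrsim\Delta^{2k-1}.$$
So $\max_Sg_S\lesssim\sigma^{-1/(2k-1)}\to0$. If $\kappa_4\to0$, then $Q\to0$ by (6) and $\rho\to0$ by Lemma 6. Proposition 5 gives normality.

*Other graphs.* Let $c\le4$, and suppose $H$ is not a star. As for triangles in [BFY], we make positive and negative contributions to $\kappa_4$ cancel.

Choose distinct $u,v\in V(H)$ maximizing the number $\alpha\ge1$ of components of $H-\{u,v\}$. For any vertex $x$, the graph $H-x$ has a component with at least two vertices, since $H$ is not a star. Deleting a vertex of that component does not decrease the number of components. So deleting at most two vertices from $H$ always leaves at most $\alpha$ components.

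Form $B_n$ by gluing $n$ copies of $H$, called pages, along $u$ and $v$. Placing the components of $H-\{u,v\}$ in distinct pages gives $D_{uv}\ge\binom n\alpha$. Outside $\{u,v\}$, any copy of $H$ meets at most $\alpha$ pages. So every other vertex lies in $O(n^{\alpha-1})$ copies, and
$$\sum_{S\ne\{u,v\}}D_S^2=O(n^{2\alpha-1})=o(D_{uv}^2).$$
The standardized count in $B_n$ therefore converges to $\varphi_{uv}/\sqrt{c-1}$. This is a standardized Bernoulli$(1/c)$ variable. Its fourth cumulant is $(c^2-6c+6)/(c-1)$, which is negative for $c=2,3,4$.

In the complete graph $K_m$, the sets of size $k$ contribute $O(m^{2r-k})$ to the variance. The pairs dominate, and $\sigma^2\sim Cm^{2r-2}$ with $C>0$. Moreover,
$$2\sum_P\varphi_P=\Big|\sum_vY_v\Big|^2-m(c-1).$$
So the standardized count converges to a standardized $\chi^2_{c-1}$ variable. Its fourth cumulant is $12/(c-1)>0$. In both examples the moments converge, by Lemma 7.

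In the disjoint union $B_n\sqcup K_{m_n}$, the count is a sum of two independent counts, because $H$ is connected. We can choose $m_n$ so that the ratio of their variances tends to any prescribed positive number. Choose the ratio for which the fourth cumulants cancel. Then $\sigma\to\infty$ and $\kappa_4\to0$. The limit is bounded below, so it is not normal. ∎

**The dense case.** Suppose $G$ has $n$ vertices and at least $\delta n^r$ copies of $H$. Put $x=n/c$. Then $\mu_S\lesssim x^{r-|S|}$. Using the sets of sizes $r$ and $2$ in (5), Cauchy–Schwarz gives $\sigma^2\gtrsim_\delta c\max(x^r,x^{2r-2})$.

Each pattern in (8) contributes $O(cx^j/\sigma^4)$, where $j=4r-\sum|S_i|+|\bigcup S_i|$ lies in $[r,4r-4]$. Thus $\kappa_4\le Q\lesssim_\delta(cx^r)^{-1}+c^{-1}$. Theorem 2(a) gives
$$d(Z)\lesssim_\delta(c^{r-1}/n^r)^{1/2}+c^{-1/2}$$
for $c\ge5$, and this bound is trivial for $c\le4$. It is the rate of [BM].

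## 7. Proof of Theorem 3 and Corollary 4

In this section $c$ is fixed, and constants may depend on it. In particular $\sum_Sf_S^2\lesssim1$.

Let $h_n$ be real functions on $k$-sets with bounded $\ell^2$ norms. For $k=1$, call the sequence *flat* if $\|h_n\|_\infty\to0$. For $k\ge2$, call it flat if, for each $1\le j<k$, the matrix
$$\big(h_n(A\cup B)\mathbf 1\{A\cap B=\emptyset\}\big)_{|A|=j,\ |B|=k-j}$$
has operator norm tending to zero.

**Lemma 8.** Consider finitely many sums of the form $\sum_{|B|=k}h_n(B)\theta(X_B)$, possibly of different orders. Suppose each $h_n$ is flat, and each $\theta$ is a fixed real symmetric function with mean zero in each variable. If their covariances converge, the sums converge jointly to a centered Gaussian vector.

*Proof.* Expand each $\theta$ in tensor products of an orthonormal basis of $\mathcal E$. The sums become homogeneous multilinear polynomials in independent orthonormal ensembles. The influence of $v$ is $O(\sum_{B\ni v}h_n(B)^2)$, which tends to zero uniformly in $v$ by flatness.

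The invariance principle [MOO] applies to multilinear polynomials of bounded degree and variance, over a fixed finite probability space, with maximal influence tending to zero. It says that replacing the ensembles by independent standard Gaussians does not change the limit law. We apply it to every linear combination of our sums.

After this replacement, each sum lies in a single Wiener chaos. Every matrix flattening of its coefficient tensor has bounded Hilbert–Schmidt norm and vanishing operator norm. So all its nontrivial contractions tend to zero. By [NP], this implies convergence to a Gaussian. By [PT], for vectors of fixed-order chaoses with convergent covariances, componentwise Gaussian convergence implies joint Gaussian convergence. ∎

### Proof of Theorem 3

**The parameters.** We separate the influential vertices from the rest, as [BDMM] does for edges. Label the vertices $1,2,\dots$ so that $q_i^{(n)}=\sum_{S\ni i}f_S^2$ is nonincreasing, adding isolated vertices as needed. Then $\sum_iq_i^{(n)}\lesssim1$ and $q_i^{(n)}\lesssim1/i$.

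Pass to a subsequence along which $q_i^{(n)}\to q_i$ for each $i$. Choose $\ell_n\to\infty$ so slowly that $\sum_{i\le\ell_n}|q_i^{(n)}-q_i|\to0$. Put
$$V'=\{v:v>\ell_n\},\qquad\delta_n=\max_{v\in V'}\big(q_v^{(n)}\big)^{1/2}\to0.$$
Note that $f_S\le\delta_n$ whenever $S$ meets $V'$.

Let $\mathsf A_n=(f_{uv})_{u,v\in V'}$, with zero diagonal. List its eigenvalues $\lambda_j^{(n)}$ by decreasing modulus, with orthonormal eigenvectors $u_j^{(n)}$. Along a further subsequence, the following limits exist:
$$\begin{gathered}a_S=\lim f_S,\qquad\lambda_j=\lim\lambda_j^{(n)},\qquad b_{ij}=\lim\sum_{v\in V'}f_{iv}u_j^{(n)}(v),\\
\beta_{ii'}=\lim\sum_{B\subseteq V',\ 1\le|B|<r}\frac{m_{|B|+1}}{c-1}\,f_{B\cup i}\,f_{B\cup i'}.\end{gathered}\tag{11}$$
Only indices with $\lambda_j\ne0$ are retained in (2), and $\tau\ge0$ is determined by $\operatorname{Var}\mathcal L=1$. By Fatou's lemma, $\sum a_S^2$, $\sum\beta_{ii}$ and $\sum\lambda_j^2$ are finite. So the three orthogonal series in (2) converge.

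**The Gaussian ingredients.** For nonempty $B$, let $\Psi_B(a)$ be the value of $\varphi_{B\cup\{*\}}$ when the extra vertex $*$ has color $a$. Then $\Psi_B\in\mathcal E$ and $\Psi_{\{v\}}=Y_v$. Also $\varphi_{B\cup i}=\langle Y_i,\Psi_B\rangle$ for $i\notin B$.

Each $\Psi_B$ has mean zero in each variable, so distinct $\Psi_B$ are uncorrelated. Permutations of the colors act irreducibly and nontrivially on $\mathcal E$, and they fix $\varphi_S$. Since $\mathbb E|\Psi_B|^2=m_{|B|+1}$, it follows that
$$\operatorname{Cov}(\Psi_B)=\frac{m_{|B|+1}}{c-1}\mathrm{Id},\qquad\mathbb E[\varphi_S\Psi_B]=0.\tag{12}$$

If only finitely many $\lambda_j$ are nonzero, let $J_n$ be their number. Otherwise choose $J_n\to\infty$ so slowly that $\sum_{j\le J_n}(\lambda_j^{(n)}-\lambda_j)^2\to0$. Since $|\lambda_j^{(n)}|\lesssim j^{-1/2}$, in both cases
$$\mathsf R_n=\mathsf A_n-\sum_{j\le J_n}\lambda_j^{(n)}u_j^{(n)}(u_j^{(n)})^{\mathsf T}$$
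has operator norm tending to zero. Define
$$\mathbf G_i^{(n)}=\sum_{\emptyset\ne B\subseteq V'}f_{B\cup i}\Psi_B,\qquad\mathbf N_j^{(n)}=\sum_{v\in V'}u_j^{(n)}(v)Y_v,$$
$$F_n=\sum_{\{u,v\}\subseteq V'}\mathsf R_n(u,v)\varphi_{uv}+\sum_{S\subseteq V',\ |S|\ge3}f_S\varphi_S.$$

We check that every homogeneous part has flat coefficients.

* For $\lambda_j\ne0$, the eigenvalue equation gives $\|u_j^{(n)}\|_\infty\le\delta_n/|\lambda_j^{(n)}|\to0$.
* The coefficients $f_{B\cup i}$ are at most $\delta_n$. For $|B|\ge2$, (4) bounds all row and column sums of their matrices by $2^r\delta_n$. Schur's test applies.
* Deleting the diagonal of $\mathsf R_n$ at most doubles its operator norm.
* Consider the coefficients $f_S$ with $S\subseteq V'$ and $|S|=k\ge3$. If $2\le j\le k-2$, use (4) and Schur's test again. By transposition, it remains to treat $j=1$. Split a unit vector as $x=x'+x''$, with $\|x'\|_\infty\le s$ and $\|x''\|_1\le1/s$. By (4), $|\sum_{v\notin B}x'(v)f_{B\cup v}|\le2^rsf_B$. As $|B|\ge2$, the image of $x'$ has norm $O(s)$. Each vertex row has norm at most $\delta_n$, so the image of $x''$ has norm at most $\delta_n/s$. Optimizing over $s$ bounds the operator norm by $O(\sqrt{\delta_n})$.

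Pass to a subsequence along which $\operatorname{Var}F_n\to\tau^2$. By Lemma 8 and (12), $(\mathbf G_i^{(n)},\mathbf N_j^{(n)},F_n)$ converges in finite-dimensional distributions to $(\mathbf G_i,\mathbf N_j,\tau N_0)$, with the stated covariances. These variables depend only on the colors in $V'$. So they are independent of $X_1,\dots,X_{\ell_n}$.

**The decomposition.** Fix $k$. Since $\varphi_{uv}=\langle Y_u,Y_v\rangle$ and $|Y_v|^2=c-1$, we can write
$$Z_n=\sum_{S\subseteq[k]}f_S\varphi_S+\sum_{i\le k}\langle Y_i,\mathbf G_i^{(n)}\rangle+\frac12\sum_{j\le k,\ \lambda_j\ne0}\lambda_j^{(n)}\big(|\mathbf N_j^{(n)}|^2-(c-1)\big)+F_n+\mathrm{Err}_{n,k}.$$
The error consists of three centered parts.

1. The sets meeting $\{k+1,\dots,\ell_n\}$ contribute variance $O(\sum_{i>k}q_i)+o(1)$.
2. The remaining sets that meet $V'$ and have at least two vertices in $[k]$ contribute variance $O(\delta_n\sum_{P\subseteq[k]}f_P)=o(1)$, by (4).
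3. The eigenvalues with $k<j\le J_n$ contribute variance $O(\sum_{j>k}\lambda_j^2)+o(1)$.

Letting $n\to\infty$ and then $k\to\infty$ proves convergence to (2). Lemma 7 gives convergence of moments, and hence $\operatorname{Var}\mathcal L=1$.

Finally, (4) gives $q_v^{(n)}\lesssim\sum_uf_{uv}^2$. Under the last hypothesis of the theorem, $\max_vq_v^{(n)}\to0$. The same proof then works with $V'=V$ and without the first two sums. ∎

### Proof of Corollary 4

Sufficiency is part of Theorem 1. For necessity, it is enough by the last part of §5 to show that normality forces $\max_Pg_P\to0$.

Suppose it does not, and pass to a subsequence on which this maximum is bounded below. The maximizing pair has bounded labels, since $q_i^{(n)}\lesssim1/i$. So we obtain a limit (2) that is standard normal and has some $a_P>0$.

By hypothesis, only finitely many $a_P$ are positive. Also $a_S\le a_P$ for $P\subseteq S$. Hence $M=\sum_Sa_S\varphi_S$ takes finitely many values, and $\mathbb EM^2>0$.

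Here $\mathcal E$ is one-dimensional. Suppose $\lambda_j\ne0$. Subtracting $b_{ij}\mathbf N_j$ from each $\mathbf G_i$, we can write
$$\mathcal L=\tfrac12\lambda_j\mathbf N_j^2+A\mathbf N_j+B,$$
with $(A,B)$ independent of $\mathbf N_j$. Then $\mathbb Ee^{\mathcal L/\lambda_j}=\infty$, which is impossible for a normal variable.

So all $\lambda_j$ vanish. Given the colors, $\mathcal L$ is therefore normal with mean $M$ and some variance $\mathcal V$, where $\mathbb E\mathcal V=1-\mathbb EM^2<1$. By simultaneous Diophantine approximation, there are arbitrarily large $t$ with $\cos(tM)\ge1/2$ almost surely. For these $t$, Jensen's inequality gives
$$e^{-t^2/2}=\mathbb E\big[\cos(tM)e^{-t^2\mathcal V/2}\big]\ge\tfrac12e^{-t^2\mathbb E\mathcal V/2}.$$
This is false for large $t$. ∎
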